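# Which polynomials are Thom polynomials?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse of Thom's theorem for contact singularities. In every negative relative codimension we determine the rational span of the Thom polynomials, in all degrees. A polynomial belongs to it if and only if it has the form prescribed by Kazarian's structure theorem and satisfies a degree condition for each quasi-homogeneous singularity. This gives the number of linearly independent Thom polynomials of each degree, and it describes the span of the Thom series of function singularities.

In arbitrary relative codimension we show that almost every Schur polynomial is an integer combination of Thom polynomials. Modulo 2 it is the Thom polynomial of a real contact singularity class.

## 1. Introduction

### Thom polynomials and their structure theorems

A *contact singularity* is an irreducible subvariety $\eta$ of a complex jet space $J^k(n,p)$ that is invariant under the contact group $\mathcal K$. Thom [Th] showed that the class of the $\eta$-locus of a generic map is a universal polynomial in characteristic classes. These polynomials are hard to compute, and much of the theory consists of theorems restricting their shape; see [Ri2]. Three linear restrictions are basic.

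- Damon [Da]: the Thom polynomial is the image under $\rho^{n\to p}$ of a polynomial $\operatorname{Tp}(\eta)$ in the quotient variables $c_i$.
- Kazarian [Ka2]: for a function singularity, $[\eta(n,1)]=e(J^1(n))\,\mathcal L_n(\tilde K_\eta)$. The Legendre Thom polynomial $\tilde K_\eta$ lies in the ring $\Lambda$ generated by $t$ and Schur's $Q$-functions.
- Rimányi [Ri1]: as long as there are no moduli, $\operatorname{Tp}(\eta)$ vanishes at the weights of every singularity of smaller codimension.

Fehér and Matszangosz [FM] recently derived from Kazarian's theorem a theory of Thom series for function singularities, parallel to that of [FR] for $p\ge n$. They point out that a comparable theory is missing for the other singularities with $p<n$.

We ask for the complete list of linear restrictions. Let $l=p-n$, let $H^d=\mathbb Q[c_1,c_2,\dots]_d$, and let
$$T^d(l)\subset H^d$$
be the span of the Thom polynomials of all contact singularities of codimension $d$. The problem is to describe $T^d(l)$.

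This is the complex form of the question of which characteristic classes come from Vassiliev's complex of singularity classes [Va], [Ka1], [Oh]. In low degrees the answer can be read from the classification. To our knowledge no answer was available beyond that range.

### The converse for $p<n$

Let $r=-l\ge1$. A *weight system* $w=(A,B)$ is a pair of positively graded vector spaces with $\dim A-\dim B=r$, such that some graded polynomial map $f:A\to B$ defines an isolated complete intersection singularity (ICIS). Let $E_w$ be the variety of these maps and $G_w$ the group of graded linear automorphisms of $A$ and $B$. Put
$$\nu_w=r+\#\{\text{nonzero weights of the Tjurina module }T^1(f)\},$$
counted with multiplicity. This number does not depend on $f$.

For $P\in H^d$, evaluate $P$ on $B-A$, and add $iz$ to each Chern root of the weight $i$ parts of $A$ and $B$. The result is a polynomial $P_w(z)$ with coefficients in the rational equivariant Chow ring $CH^*_{G_w}(E_w)$.

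**Theorem A.** *Let $r,d\ge1$. A polynomial $P\in H^d$ belongs to $T^d(-r)$ if and only if*

- **(K)** $\rho^{r+1\to1}(P)=e(J^1(r+1))\,\mathcal L_{r+1}(K)$ *for some $K\in\Lambda$, and*
- **(W)** $\deg_zP_w\le\nu_w$ *for every weight system $w$.*

Condition (W) extends Rimányi's homogeneous equations to singularities with moduli. It requires no knowledge of adjacencies. Singularities that are not quasi-homogeneous impose no condition.

Theorem 5.4 shows moreover that the conditions coming from different types of singularities are independent. Theorem 5.3 is the corresponding result for Legendre Thom polynomials, and hence for the Thom series of [FM].

### The converse for arbitrary $n$ and $p$

**Theorem B.** *For every $l\in\mathbb Z$ and $\varepsilon>0$ there is a constant $C$ with the following property. Suppose that the diagram of $\lambda$ contains a square of side at least $C|\lambda|^\varepsilon$. Then $s_\lambda$ is an integer combination of Thom polynomials of relative codimension $l$. The same polynomial in Stiefel–Whitney classes is the Thom polynomial of a real algebraic, contact invariant set of jets.*

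For any $\varepsilon>0$ and large $d$, this covers all but at most $\exp(d^\varepsilon)$ of the partitions of $d$. In particular $\dim T^d(l)/\dim H^d\to1$.

### Computations

Let $T^d_{\rm Leg}$ be the span of the Legendre Thom polynomials of degree $d$. In Section 6 we express its dimension in terms of quasi-homogeneous singularities and compare the result with Arnold's lists. We show that every Lagrange characteristic class is a rational combination of Thom polynomials. We also show that $T^d(-r)$ has codimension at most $d^{O(\log d)}$ in $H^d$.

All the proofs rest on one principle: only symmetries prevent a class from being represented by an invariant cycle. For finite stabilizers and rational coefficients this is standard [EG]. We use it through Brion's description of equivariant Chow groups [Br]. Theorem B holds because germs of large corank rarely have symmetries. Theorem A uses two features of the case $p<n$: the essential symmetries have rank at most one, and quasi-homogeneous germs satisfy Greuel's equality $\mu=\tau$.

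Section 7 lists open problems. The appendix constructs the characteristic classes used in Section 5.

# Part 1. Theory

## 2. Factorization formulas and invariant cycles

### 2.1. The factorization formulas

We follow the notation of [FM]. The source and target Chern classes are $a_i$ and $b_i$, the source roots are $\alpha_i$, and $u=b_1$ when $p=1$. The map $\rho^{n\to p}$ sends $\sum c_i$ to $\sum b_i/\sum a_i$. The $\mathbb Q$-algebra $\Lambda$ has basis $t^jQ_\lambda$ with $\lambda$ strict, and
$$\mathcal L_n(t)=-u/2,\qquad \mathcal L_n(Q_\lambda)=Q_\lambda(u/2-\alpha_1,\dots,u/2-\alpha_n).$$
The *corank* of $f$ is $\dim\operatorname{coker}df_0$, and $\mathfrak m^iJ(n,p)$ is the space of jets of order at least $i$. We use the two factorization formulas in the following form [FM, §2.2 and §9.3].

**(F1)** Let $p=n+l$, and let $F_n$ be the $\mathbb Z$-span of the $s_\lambda$ with $\lambda\supset(n^p)$. Then $\rho^{n\to p}$ has kernel $F_{n+1}$ and induces
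$$F_n/F_{n+1}\cong e(\operatorname{Hom}(\mathbb C^n,\mathbb C^p))\cdot\mathbb Z[a,b].$$
If $\eta\subset\mathfrak m^2J(n,p)$, then $\operatorname{Tp}(\eta)\in F_n$, and its image is this Euler class times $[\eta\subset\mathfrak m^2J(n,p)]$. The elements of $F_n$ are supported on the jets of corank at least $p$ [Pr].

**(F2)** Let $\Lambda_n$ be the span of the $t^jQ_\lambda$ with $\ell(\lambda)\ge n$. Then $\mathcal L_n$ has kernel $\Lambda_{n+1}$ and induces
$$\Lambda_n/\Lambda_{n+1}\cong e(\operatorname{Pol}^2(\mathbb C^n))\cdot\mathbb Q[a,u].$$
If $\eta\subset\mathfrak m^3J(n,1)$, then $\tilde K_\eta\in\Lambda_n$, and its image is this Euler class times $[\eta\subset\mathfrak m^3J(n,1)]$.

### 2.2. Invariant cycles

Chow groups have rational coefficients unless stated otherwise.

**Lemma 2.1.** *Let $W$ be a smooth, locally closed, $\mathcal K$-invariant subset of a jet space.*

1. *If all stabilizers are unipotent, the integral group $CH^*_{\mathcal K}(W)$ is generated by invariant subvarieties. This also holds over $\mathbb R$ when $W$ is defined over $\mathbb R$.*
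2. *If no stabilizer contains a nontrivial torus, $CH^*_{\mathcal K}(W)$ is spanned by invariant subvarieties.*
3. *Suppose that all tori in the stabilizers have dimension at most one, and that $\theta\in CH^1_{\mathcal K}(W)$ is nonzero on each nontrivial one. Then $CH^*_{\mathcal K}(W)$ is spanned by the classes $\theta^j[W']$ with $W'$ invariant.*

*Proof.* Let $\mathcal B\subset\mathcal K$ be the standard Borel subgroup and $\mathbb T$ its diagonal torus. Pushforward along the flag bundle maps $CH^*_{\mathcal B}(W)$ onto $CH^*_{\mathcal K}(W)$, integrally. It commutes with $\theta$ and sends invariant cycles to invariant cycles. So we may replace $\mathcal K$ by $\mathcal B$.

We first recall why the invariant subvarieties of any $\mathcal B$-variety $W$ generate its equivariant Chow group as a module over the characters [Br]. Every class is represented by an invariant cycle in $W\times V$, for some representation $V$. Using an invariant flag in $V$, it suffices to descend along an equivariant $\mathbb A^1$-bundle $L$.

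Consider an invariant subvariety of $L$ whose image has closure $W''$. Either it equals $L|_{W''}$, or it is the horizontal part of the divisor of its monic minimal polynomial over the function field of $W''$. This polynomial is a semi-invariant. Its divisor therefore has class $\chi\cdot[L|_{W''}]$ for a character $\chi$, and the vertical part of the divisor comes from an invariant cycle. This proves the assertion, over $\mathbb C$ or $\mathbb R$.

Now let $W'$ be an invariant subvariety. Let $\mathbb T_0$ be the kernel of the action of $\mathbb T$ on the rational functions on $W'$ that are invariant under the unipotent radical. By Rosenlicht's theorem, $\mathbb T_0$ lies in the image of the stabilizer of a general point. Every character $\chi$ trivial on $\mathbb T_0$ is the weight of a rational semi-invariant $\varphi$. Hence $\chi\cdot[W']=[\operatorname{div}\varphi]$ is the class of an invariant cycle. Over $\mathbb R$, replace $\varphi$ by a nonzero real or imaginary part.

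In case (1), $\mathbb T_0$ is trivial. In case (2) it is finite. In case (3) we may assume that $\dim\mathbb T_0=1$. By the first part of the proof, $\theta\cdot[W']$ equals $\chi_0\cdot[W']$ plus an invariant cycle, for a rational character $\chi_0$. The hypothesis makes $\chi_0$ nonzero on $\mathbb T_0$. So every $\chi\cdot[W']$ is a multiple of $\theta\cdot[W']$ plus an invariant cycle. Induction on the number of characters in a product finishes the proof. ∎

## 3. The converse in arbitrary relative codimension

**Lemma 3.1.** *Fix $l$ and $k\ge2$. There is $\kappa>0$ such that, for large $n$, the jets in $\mathfrak m^2J^{k+1}(n,n+l)$ with non-unipotent stabilizer form a set of codimension at least $\kappa n^k$.*

*Proof.* Put $p=n+l$. Such a jet is equivalent to one fixed by an element $g\ne1$ of $\mathbb T$. Only finitely many fixed subspaces occur, so we may treat one $g$ at a time. Let $x_1,\dots,x_n$ and $y_1,\dots,y_p$ be its eigenvalues on the source and target. Let $s\ge1$ be the number of them different from $1$.

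For independent, uniformly chosen indices, let $\pi_h$ be the probability that $y_j\ne x_{i_1}\cdots x_{i_h}$. If equality holds for both $h=k$ and $h=k+1$, then $x_{i_{k+1}}=1$. Consequently
$$\Pr(x_i\ne1)\le\pi_k+\pi_{k+1},\qquad \Pr(y_j\ne1)\le\pi_k+k\Pr(x_i\ne1).$$
It follows that $s\le(n+(k+1)p)(\pi_k+\pi_{k+1})$. For one of $h=k,k+1$, the element $g$ therefore moves at least
$$pn^h\pi_h/h!\ \ge\ \kappa_1sn^h$$
monomial basis vectors of $\mathfrak m^2J^h(n,p)$, where $\kappa_1>0$ is a constant.

The action on this space factors through a group whose Lie algebra has the following basis: the vector fields $x^\beta\partial_i$ with $1\le|\beta|\le h-1$, and the matrices $x^\beta E_{jj'}$ with $|\beta|\le h-2$. Each basis vector involves at most $h$ indices. A vector moved by $g$ involves one of the $s$ special indices, so at most $\kappa_2sn^{h-1}$ are moved.

The saturation of the fixed subspace thus has codimension at least $sn^{h-1}(\kappa_1n-\kappa_2)$ in the $h$-jets. The same bound holds in the $(k+1)$-jets. ∎

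*Proof of Theorem B.* Choose $k\ge\max(2,1/\varepsilon)$ and put $d=|\lambda|$. Let $n$ be large enough for Lemma 3.1, with $\kappa n^k>d$. Removing the closure of the set in that lemma does not change the equivariant Chow groups in degrees at most $d$. By Lemma 2.1(1), every element of $\mathbb Z[a,b]$ of degree at most $d$ is the class of an invariant cycle in $\mathfrak m^2J^{k+1}(n,n+l)$ defined over $\mathbb R$.

By (F1), every element of $F_n$ of degree $d$ is then the Thom polynomial of such a cycle modulo $F_{n+1}$. The degree $d$ part of $F_n$ vanishes for large $n$. Descending induction on $n$ proves the first assertion, with a cycle defined over $\mathbb R$.

Unfold the components of this cycle to a common jet space, and take the real points of the components with odd coefficient. By the theorem of Borel and Haefliger [BH], the Thom polynomial of this set is obtained by reducing modulo 2 and replacing Chern classes by Stiefel–Whitney classes. ∎

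At most $(d+1)^{2m}$ partitions of $d$ contain no square of side $m$. This gives the count stated in the introduction.

## 4. Quasi-homogeneous singularities in negative relative codimension

Fix $r\ge1$ and $d$, and write $\tau=\dim T^1$. Finite determinacy holds in general [To], and only finitely many coranks occur in codimension at most $d$. We can therefore choose $N$ so that $\{\tau>N\}$ has codimension greater than $d$ in every $J(n,n-r)$ and in $\mathfrak m^3J(r+1,1)$.

Put $U=\{\tau\le N\}$, and take jets of high enough order to determine these germs. We identify germs with their trivial unfoldings. The orbit of a singular germ has codimension $\tau+r$.

### 4.1. Symmetries

**Definition.** An ICIS is *residual* if it has corank at least two, or if it is a function singularity in $\mathfrak m^3$. The residual germs form a closed subset $Y\subset U$.

For the dimension bound in the next lemma, compare Wall [Wa]. We also need the statement about signs.

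**Lemma 4.1.** *Let $f\in\mathfrak m^2J(n,p)$ be residual. A nontrivial one-parameter subgroup of $\mathcal K$ fixing $f$ has nonzero weights of a single sign on the source and target. Consequently every torus fixing $f$ has dimension at most one.*

*Proof.* After conjugation, $f:A\to B$ is an equivariant polynomial map. Let $a$ and $b$ be the smallest and largest weights of $A$, let $d_j$ be the weights of $B$, and put $X=f^{-1}(0)$. The action on $A$ is nontrivial, since no component of $f$ is zero.

Suppose that $X$ meets both $A_{<0}$ and $A_{>0}$ only at $0$. Then $X\to A/\!/\mathbb C^*$ is quasi-finite at $0$, so $X$ is pointwise fixed near $0$. This is impossible, because $X$ is reduced and $T_0X=A$. After inverting the subgroup, we may assume that $X$ contains a nonzero point $y\in A_{<0}$, as close to $0$ as we like.

The map $df_y$ is onto. Each $f_j$ thus contains a monomial that is one variable times a nonempty product of variables of negative weight. Hence $d_j<b$.

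Assume that $b\ge0$. Then $f$ vanishes on $A_b$. Surjectivity of $df$ at small nonzero points of $A_b$ gives $d_j\ge a+b$. So $f$ also vanishes on $A_a$, and surjectivity there gives $d_j\le a+b$. Thus every $d_j$ equals $a+b$.

It follows that $df_y=\beta(\cdot,y)$ for $y\in A_a$, where $\beta:A_b\times A_a\to B$ is a bilinear part of $f$. In particular $f\notin\mathfrak m^3$, so $p\ge2$. The induced bilinear map $B^\vee\times A_a\to A_b^\vee$ is nonzero on every pair of nonzero vectors. By Hopf's lemma,
$$\dim A_b\ge\dim A_a+p-1.$$
For $x\in A_b$ near $0$, the differential $df_x$ factors through $A_a$. It is onto for $x\ne0$ and zero for $x=0$. The bound on the codimension of a determinantal locus gives
$$\dim A_b\le\dim A_a-p+1.$$
This contradicts $p\ge2$. Hence $b<0$, and all $d_j$ are negative as well.

A torus of dimension two would contain a nontrivial one-parameter subgroup with a zero weight on $A$. ∎

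### 4.2. The quasi-homogeneous strata

**Lemma 4.2.** *Let $w$ be a weight system. Then $\tau$ is constant on $E_w$, and $\mathcal KE_w$ is a smooth open subset of the corresponding level set of $\tau$. The map $\mathcal K\times E_w\to\mathcal KE_w$ is smooth. The normal space of $\mathcal KE_w$ at $f\in E_w$ has dimension $\nu_w$ and has only nonzero weights.*

*Proof.* A quasi-homogeneous ICIS of positive dimension satisfies $\tau=\mu$ [Gr], and $\mu$ depends only on the weights [GH]. So $\tau$ is constant.

Let $V$ be a graded complement to the tangent space of the orbit of $f$. As a virtual representation, $V=T^1(f)+A-B$. Hence $V$ has $\nu_w$ nonzero weights. The points of $f+V_0$ near $f$ lie in $E_w$.

Conversely, let $g\in f+V$ be near $f$, with $\tau(g)=\tau(f)$. Its orbit is transverse to $f+V$ and has complementary dimension. So $g$ is an isolated point of their intersection. This intersection is $\mathbb C^*$-invariant, which forces $g\in f+V_0$.

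Thus near $f$ the level set of $\tau$ meets the transversal slice exactly in $f+V_0$. All the assertions follow. ∎

Two weight systems have the same *type* if the virtual graded spaces $B-A$ agree up to rescaling the weights. For a type $w$, let $Z_w$ be the set of singularities admitting a grading of that type. Any two weight systems of one type have a common graded trivial unfolding. By Lemma 4.2, $Z_w$ is therefore smooth, irreducible, of codimension $\nu_w$, and open in a level set of $\tau$.

**Example.** The corank can vary on $Z_w$. The space curve $(xy,\ z^2-x^4-y^4)$ has weights $(1,1,2;2,4)$. It has the same type as the plane curve $X_9$, whose weights are $(1,1;4)$.

**Lemma 4.3.** *If $Z_w$ contains a residual germ, then $Z_w\subset Y$.*

*Proof.* Otherwise $Z_w$ contains a function with nonzero quadratic part. Let $\delta$ be its degree and $\Omega$ its multiset of weights. All elements of $\Omega$ are less than $\delta$, and one is at least $\delta/2$. A minimal graded presentation $f$ of a residual member has source weights $\Omega\sqcup\Delta$ and target weights $\{\delta\}\sqcup\Delta$, for some multiset $\Delta$.

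If $\Delta$ is empty, then $f\in\mathfrak m^3$. Its differential vanishes on the axis of a variable of weight at least $\delta/2$, so the singularity is not isolated.

Otherwise let $m=\max\Delta$. A component of degree $m$ involves only variables of smaller weight, so its differential vanishes on $A_{\ge m}$. Hence $f^{-1}(0)\cap A_{\ge m}=\{0\}$. A component that is nonzero on $A_{\ge m}$ has degree at least $2m$, and only the component of degree $\delta$ can qualify. Thus $\delta\ge2m$ and $\dim A_{\ge m}\le1$. But $A_{\ge m}$ contains the weight $m$ from $\Delta$ and a weight at least $\delta/2$ from $\Omega$. ∎

We call these types *residual*. By Lemma 4.1 and the conjugacy of maximal tori, their strata are disjoint. Only finitely many lie in $U$, since a torus has finitely many stabilizers in a representation.

### 4.3. The degree conditions

The grading defines a central subgroup $\mathbb C^*\to G_w$ that acts trivially on $E_w$. Pullback along the multiplication $G_w\times\mathbb C^*\to G_w$ gives the *shift*
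$$CH^*_{G_w}(E_w)\to CH^*_{G_w}(E_w)[z].$$
It commutes with restriction to invariant open sets, and it sends the restriction of $P$ to $P_w(z)$.

**Lemma 4.4.** *Every Thom polynomial of positive degree satisfies (K) and (W).*

*Proof.* The intersection of $\eta$ with $J(r+1,1)$ is empty or is a function singularity. So (K) is Kazarian's theorem.

Let $d=\operatorname{codim}\eta$. The set $\eta\cap\mathcal KE_w$ has codimension at least $d-\nu_w$ in $\mathcal KE_w$. By Lemma 4.2, the same holds for $\eta\cap E_w$ in $E_w$. Every coefficient of $\operatorname{Tp}(\eta)_w(z)$ is supported on this set. The coefficient of $z^j$ has degree $d-j$, so it vanishes for $j>\nu_w$. ∎

## 5. The converse in negative relative codimension

### 5.1. Residual singularities

Trivial unfolding adds a general linear group to each stabilizer. We need a version of the equivariant Chow ring that ignores it.

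In the appendix we attach a graded ring $A^*(S)$ to every smooth, locally closed, invariant set $S\subset U$. Its elements are the characteristic classes of families of singularities in $S$ that are unchanged by trivial unfolding. We write $S(n,p)$ for the corresponding subset of $J(n,p)$.

**Proposition 5.1.**

1. *If $p\ge N+i$, then $A^i(S)=CH^i_{\mathrm{GL}_n}(S(n,p))$. In particular $A^d(U)=H^d$, and the class of $\eta$ is $\operatorname{Tp}(\eta)$.*
2. *If $S$ has constant corank $c$, then $A^*(S)=CH^*_{\mathcal K}(S(c+r,c))$.*
3. *If $S$ is open in $Z_w$ and $w$ is residual, then $A^*(S)=R[\theta]$ is a polynomial ring over a graded subring $R$, with $\deg\theta=1$. The shift is defined on $A^*(S)$. It fixes $R$ and sends $\theta$ to $\theta+z$. A class vanishes if it vanishes on $S\cap E_{w'}$ for all weight systems $w'$ of type $w$. If $S$ has constant corank, the minimal weight system suffices.*

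*The identifications in (1) and (2) preserve fundamental classes. All three statements are compatible with restriction to open subsets.*

In case (3), call the degree in $\theta$ the *order* of a class. It equals the degree in $z$ of the shift. The proof of Lemma 4.4 gives:

$$\text{a class of degree }i\text{ supported on an invariant set of codimension }c\text{ has order}\le i-c.\tag{5.1}$$

Let $U'\subset Y$ be the set of germs of corank one. By (2), $A^*(U')=\mathbb Q[a_1,\dots,a_{r+1},u]$ in degrees at most $d$.

Let $X$ be $U$ or $U'$. Write $A^i_Y(X)$ for the classes vanishing on $X\setminus Y$. For a residual type meeting $X$, let $C^i_w(X)$ be the quotient of $A^i(Z_w\cap X)$ by the classes of order at most $\operatorname{codim}_X(Z_w\cap X)$.

**Proposition 5.2.** *For $i\le d$, the restriction map*
$$\Psi:A^i_Y(X)\longrightarrow\bigoplus_wC^i_w(X)$$
*is onto. Its kernel is spanned by the invariant subvarieties contained in $X\cap Y$.*

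*Proof.* In this proof $Z_w$ means $Z_w\cap X$, and $\nu$ is its codimension in $X$. Proposition 5.1(1) allows us to use pushforward and excision. Invariant subvarieties map to zero by (5.1).

For each $w$, choose a basis of $\theta A^{i-\nu-1}(Z_w)$. Extend its elements to the closure of $Z_w$ and push them forward to $X$. Let $\mathcal E\subset A^i_Y(X)$ be the span of the resulting classes.

*The map $\Psi|_{\mathcal E}$ is an isomorphism.* The extension of $\beta$ restricts on $Z_w$ to $e(\mathcal N)\beta$, where $\mathcal N$ is the normal bundle. The weights of $\mathcal N$ are nonzero by Lemma 4.2. So $e(\mathcal N)$ is a nonzero constant times $\theta^\nu$, plus terms of lower order. Multiplication by it therefore maps $\theta A^{i-\nu-1}(Z_w)$ isomorphically onto $C^i_w(X)$.

Suppose that $w'\ne w$ and $\tau(w')\le\tau(w)$. Then $Z_{w'}$ does not meet the closure of $Z_w$, because $\tau$ is upper semicontinuous and $Z_{w'}$ is open in its level set. Thus $\Psi|_{\mathcal E}$ is block triangular, with invertible diagonal blocks.

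*The space $A^i_Y(X)$ is spanned by $\mathcal E$ and invariant subvarieties.* Filter $X\cap Y$ by closed invariant sets, first according to $\tau$. Refine the filtration so that each successive difference is of one of two kinds: a stratum $Z_w$, or a smooth set of constant corank containing no quasi-homogeneous germ.

On a set of the second kind, the minimal presentations have no torus symmetries, by Lemma 4.1. Its Chow groups are spanned by invariant subvarieties, by Proposition 5.1(2) and Lemma 2.1(2).

Divide $Z_w$ into smooth sets of constant corank. Lemma 2.1(3) applies to each of them. Excision and the projection formula give
$$A^*(Z_w)=\operatorname{span}(\text{invariant subvarieties})+\theta A^*(Z_w).\tag{5.2}$$

Now take a class supported on $X\cap Y$. On the first stratum, cancel it by subtracting closures of invariant subvarieties and an element of $\mathcal E$. The remainder is supported on the next closed set. Repeating this proves the spanning statement, and with it the proposition. ∎

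By (5.1) and (5.2), the ring $R$ is exactly the span of the invariant subvarieties of the stratum.

### 5.2. Function singularities

A *function type* $w$ is the type of a quasi-homogeneous function $f\in\mathfrak m^3$ in $n(w)\ge0$ variables, with an isolated critical point. The case $n(w)=0$ is $A_1$. Let $\delta$ be the degree of $f$, and put
$$\gamma_w=\mu-\dim(\text{degree }\delta\text{ part of the Milnor algebra}).$$
Then $\mathcal KE_w$ has codimension $\gamma_w-1$ in $\mathfrak m^2J(n(w),1)$. Write $A^*(\mathcal KE_w)=R'_w[\theta]$. Let $D^d_w$ be the quotient of its degree $d$ part by the classes of order less than $\gamma_w$.

For $n(w)\le1$ the strata are the orbits $A_j$, their rings are $\mathbb Q[\theta]$, and their normal weights are nonzero. Proposition 5.2 and its proof hold unchanged for $\mathfrak m^3J(n,1)$ in these cases.

**Theorem 5.3.** *The maps $K\mapsto\mathcal L_{n(w)}(K)$ give an exact sequence*
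$$0\to T^d_{\rm Leg}\to\Lambda^d\to\bigoplus_{w}D^d_w\to0,$$
*where $w$ runs over the function types.*

*Proof.* By Kazarian's theorem, $\mathcal L_n(\tilde K_\eta)$ is the class of an invariant cycle in $\mathfrak m^2J(n,1)$, possibly zero. So Thom polynomials map to zero by (5.1).

Filter $\Lambda^d$ by the $\Lambda_n$, and filter the direct sum by the conditions $n(w)\ge n$. Both filtrations are finite, since $\gamma_w-1\ge\binom{n(w)+1}2$. By (F2), the map respects them.

On the $n$-th graded piece, the map is that of Proposition 5.2 for $\mathfrak m^3J(n,1)$, followed by multiplication by $e(\operatorname{Pol}^2(\mathbb C^n))$. All weights of the variables are less than $\delta/2$, as we saw in the proof of Lemma 4.3. Hence this Euler class is a nonzero constant times $\theta^{\binom{n+1}2}$ plus terms of lower order. Multiplication by it identifies the quotient in Proposition 5.2 with $D^d_w$.

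Thus each graded map is onto, and by (F2) its kernel is spanned by Legendre Thom polynomials. Given an element of the kernel of the total map, we can subtract Thom polynomials to move it one step down the filtration. It stays in the kernel, so we can repeat this until it vanishes. ∎

### 5.3. Proof of Theorem A

Let $H^d_{\rm K}\subset H^d$ be the subspace defined by (K). For $P\in H^d_{\rm K}$, the polynomial $K$ is determined modulo $\Lambda_{r+2}$. Its images in $D_w^{d-r-1}$ are therefore well defined for $n(w)\le r$.

**Theorem 5.4.** *For $r,d\ge1$ there is an exact sequence*
$$0\to T^d(-r)\to H^d_{\rm K}\to\bigoplus_{n(w)\le r}D^{d-r-1}_w\ \oplus\bigoplus_{w\ \rm residual}C^d_w(U)\to0.$$

*Proof.* Thom polynomials lie in the kernel by Lemma 4.4 and Theorem 5.3. Filter $H^d_{\rm K}$ by the conditions $K\in\Lambda_n$, for $0\le n\le r+1$. Filter the target by $n(w)$, placing the residual types last.

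By (F1), every multiple of $e(J^1(r+1))$ is in the image of $\rho^{r+1\to1}$. For $n\le r$, the $n$-th graded piece is thus the degree $d-r-1$ part of $\Lambda_n/\Lambda_{n+1}$. The graded map is the one in the proof of Theorem 5.3. It is onto, and its kernel is spanned by Thom polynomials of quadratic unfoldings of singularities in $\mathfrak m^3J(n,1)$.

The last piece consists of the $P$ for which $\rho^{r+1\to1}(P)$ is divisible by
$$e=e(J^1(r+1))\,e(\operatorname{Pol}^2(\mathbb C^{r+1})).$$
We claim that this piece equals $A^d_Y(U)$. A class supported on $Y$ restricts on $J(r+1,1)$ to a class supported on $\mathfrak m^3J(r+1,1)$, so its restriction is divisible by $e$.

Conversely, let $\rho^{r+1\to1}(P)=e\beta$. Extend $\beta$ from the open subset $U'$ of $Y$ to $Y$, and push it forward to a class $P'\in A^d_Y(U)$. By the self-intersection formula, $\rho^{r+1\to1}(P-P')=0$. By (F1), $P-P'$ is supported in corank at least two, and hence on $Y$. This proves the claim.

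Proposition 5.2 now applies to the last piece, and we conclude as in Theorem 5.3. ∎

*Proof of Theorem A.* Necessity is Lemma 4.4. Suppose that $P$ satisfies (K) and (W). Its images in the spaces $C^d_w(U)$ vanish by Proposition 5.1(3).

Let $w$ be a function type with $n=n(w)\le r$. Apply (W) to the family
$$f+x_{n+1}^2+\dots+x_{r+1}^2,\qquad f\in E_w,$$
after doubling the weights if necessary. Here $\nu=\gamma_w+r$, and the new variables have Chern root $u/2$. So $P$ restricts to $e(J^1(r+1))\,\mathcal L_n(K)$. The first factor has order $r+1$, with nonzero constant leading coefficient. Hence $\mathcal L_n(K)$ has order less than $\gamma_w$.

Thus $P$ lies in the kernel in Theorem 5.4. ∎

# Part 2. Computations

## 6. The number of independent Thom polynomials

### 6.1. Legendre and Lagrange classes

Let $h_w(q)$ be the Hilbert series of $R'_w$. This ring is spanned by invariant subvarieties, so $h_w$ is a polynomial of degree at most the number of moduli. Theorem 5.3 gives the following formula.

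**Corollary 6.1.**
$$\sum_{d\ge0}\dim T^d_{\rm Leg}\,q^d=\frac1{1-q}\Big(\prod_{i\ge1}(1+q^i)-\sum_wq^{\gamma_w}h_w(q)\Big).$$

By [AGZV], the function types with $\gamma_w\le11$ are:

- the simple singularities with $\mu\le11$, for which $\gamma_w=\mu$;
- $P_8,X_9,J_{10},Q_{10}$, with $\gamma_w=7,8,9,10$;
- $Z_{11},Q_{11},S_{11}$, with $\gamma_w=11$.

All of them have $h_w=1$. Indeed, each stratum is either one orbit or a one-parameter family whose orbits are the level sets of the $j$-invariant. We obtain:

| $d$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\dim\Lambda^d$ | 1 | 2 | 3 | 5 | 7 | 10 | 14 | 19 | 25 | 33 | 43 | 55 |
| equations | 0 | 1 | 2 | 3 | 5 | 7 | 10 | 14 | 18 | 21 | 24 | 29 |
| $\dim T^d_{\rm Leg}$ | 1 | 1 | 1 | 2 | 2 | 3 | 4 | 5 | 7 | 12 | 19 | 26 |

This agrees with Arnold's lists. In degrees $8,9,10$ they contain $7,11,16$ strata with constant $\mu$. The quasi-homogeneous member of $Q_{10}$ adds one singularity in degree 9. Those of $Z_{11},Q_{11},S_{11}$ add three in degree 10.

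**Example.** The type $Q_{10}$ has weights $(9,8,6;24)$. So every Legendre Thom polynomial of degree at least 10 vanishes when the $Q$-functions are evaluated at $(3,4,6)$ and $t=-12$. For the polynomial of $U_{12}$ in [FM, §10.2], dividing by $Q_{3,2,1}$ and collecting powers of $t$ gives
$$422760-1571160+2185200-1347840+311040=0.$$

The specialization $t=0$ gives the Lagrange characteristic classes.

**Corollary 6.2.** *Every Lagrange characteristic class is a rational combination of the Thom polynomials $\tilde K_\eta|_{t=0}$.*

*Proof.* For a function type we can take $\theta=u/\delta$. The classes spanning $\mathcal E$ in Proposition 5.2 can then be chosen divisible by $u$. So $t\Lambda^{d-1}$ already maps onto $\bigoplus D^d_w$. Hence $\Lambda^d=T^d_{\rm Leg}+t\Lambda^{d-1}$. ∎

### 6.2. Schur polynomials

For $p<n$ and rational coefficients, the threshold in Theorem B becomes logarithmic.

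**Corollary 6.3.** *Let $2^c-1>(c+r+1)d$. Then every $s_\lambda$ with $|\lambda|=d$ and $\lambda\supset((c+r)^c)$ lies in $T^d(-r)$. In particular $T^d(-r)$ has codimension at most $d^{O(\log d)}$ in $H^d$.*

*Proof.* We have $c\ge2$. By (F1), condition (K) holds with $K=0$, and $s_\lambda$ vanishes on $E_w$ unless $E_w$ contains a germ $f$ of corank $c'\ge c$.

By semicontinuity and [GH], $\tau(f)=\mu(f)$ is at least the Milnor number of the cone over a smooth intersection of $c'$ quadrics. The Milnor fibre of that cone has Euler characteristic
$$2^{c'}\sum_{j=0}^r(-1)^j\binom{c'+j-1}{j}\ne0.$$
Hence $\tau(f)\ge2^{c'}-1$.

The module $T^1(f)$ is generated in negative weights over a ring with $c'+r$ generators. So $\dim T^1_0\le(c'+r)\dim T^1_{<0}$, and $\tau(f)\le(c'+r+1)\nu_w$. It follows that $\nu_w>d$, and (W) holds. ∎

## 7. Open problems

1. Determine $T^d(l)$ exactly for $l\ge0$. Symmetry tori of higher rank occur there, and our argument gives only Theorem B.
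2. For $l<0$, determine the lattice generated by the Thom polynomials, and its real analogue. Finite symmetry groups should contribute congruences.
3. Find generators and relations for the rings $R$ in terms of the weights.
4. Describe the convex cone spanned by the Thom polynomials. It lies in the Schur positive cone by [PW].

## Appendix A. Characteristic classes of families of singularities

### A.1. Families

A *family* over a smooth affine variety $M$ consists of vector bundles $A,B$ with $\operatorname{rk}A-\operatorname{rk}B=r$ and a formal fibrewise map $f:A\to B$ with $f(0)=0$. Its *algebra* is $\mathcal O_f=\mathcal O(M)[[A^\vee]]/(f)$, with augmentation ideal $\mathfrak m$.

An element of $A^i(S)$ assigns a class in $CH^i(M)$ to every family with members in $S$. We require it to be compatible with isomorphisms and pullbacks, and to be unchanged by $f\mapsto f\oplus\mathrm{id}_C$ for any vector bundle $C$.

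Such a class takes the same value at the two ends of a family over $M\times\mathbb A^1$. Conjugation by homotheties joins any contact transformation to its linear part. So the class is also contact invariant.

**Lemma A.1.** *Families with isomorphic augmented algebras have the same characteristic classes.*

*Proof.* Lift the isomorphism and its inverse to substitutions $x'=\varphi(x)$ and $x=\psi(x')$. The systems
$$(f(x),\ x'-\varphi(x))\qquad\text{and}\qquad(x-\psi(x'),\ f'(x'))$$
generate the same ideal. In each fibre both are regular sequences, hence minimal systems of generators. A matrix expressing one through the other is therefore invertible. So $f\oplus\mathrm{id}_{A'}$ and $\mathrm{id}_A\oplus f'$ are contact equivalent. ∎

We use the standard description of $CH^i_G(W)$ as the group of characteristic classes of $G$-torsors with an equivariant map to $W$ [EG]. By Jouanolou's device, smooth affine bases suffice.

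*Proof of Proposition 5.1(1).* The characteristic classes of families with $B$ trivialized and of rank $p$ form the group $CH^i_{\mathrm{GL}_n}(S(n,p))$. Trivial unfolding restricts level $p+1$ to level $p$. We claim that this map is bijective for $p\ge N+i$.

All coranks are at most $N$. By $\mathrm{GL}_{p+1}$-invariance, the jets in $S(n+1,p+1)$ whose last component has zero differential have codimension at least $p+1-N>i$. Remove them. Normalize that differential, and use the last component as a coordinate. This reduces the group to $\mathrm{GL}_n$, up to a unipotent factor, and the space to a vector bundle over $S(n,p)$. The claim follows.

So a class at level $p$ extends uniquely to all levels. To evaluate it on an arbitrary family, unfold by a complement $C$ of $B$ and trivialize $B\oplus C$. After a further unfolding, two such choices differ by a matrix $g\in\mathrm{GL}(\mathcal O(M))$ acting on the target. After one more unfolding they differ by $g\oplus g^{-1}$. By Whitehead's lemma this is a product of elementary matrices, so it is homotopic to the identity. The value is therefore well defined.

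Trivial unfolding is transverse to the contact orbits, so fundamental classes correspond. ∎

*Proof of Proposition 5.1(2).* The kernel and cokernel of $df_0$ are vector bundles. Over an affine base, the formal implicit function theorem makes $f$ contact equivalent to a trivial unfolding of a family $\ker df_0\to\operatorname{coker}df_0$. This minimal presentation is unique up to contact equivalence. Now apply the standard description to minimal presentations. ∎

### A.2. Graded families

Let $w$ be residual. Scale it so that all members of $Z_w$ have integer weights.

**Lemma A.2.** *The algebra of any family with members in $Z_w$ has a presentation by a graded family with these weights. The presentation can be chosen minimal if the corank is constant. Any two such gradings are joined by a grading over $M\times\mathbb A^1$.*

*Proof.* Consider the map $(v,g)\mapsto df(v)-gf$, defined on formal vector fields $v$ and formal endomorphisms $g$ of $B$. Let $\mathcal T$ be its cokernel. For $j\ge N$, the module $\mathcal T/\mathfrak m^j\mathcal T$ has constant fibre dimension $\tau$, so it is locally free. Hence $\mathfrak m^N\mathcal T=\mathfrak m^{N+1}\mathcal T$, and this is zero by Nakayama's lemma. Thus $\mathcal T$ is locally free over $M$. It follows that every infinitesimal symmetry $(v,g)$ of a fibre extends to the family.

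An infinitesimal symmetry of a fibre vanishes at the singular point. Its linear part $(v_1,g_0)$ acts on the kernel and cokernel of $df_0$. By Lemma 4.1, the connected stabilizer of the minimal presentation has rank one, and the determinant on the source is a nontrivial character of it. So this stabilizer is solvable. The eigenvalues on the kernel and cokernel are therefore $\epsilon(v,g)$ times the weights, for a nonzero linear form $\epsilon$.

Let $\sigma_j$ be the $j$-th power sum of the weights of $A-B$. It is nonzero for large $j$, and
$$\operatorname{tr}v_1^j-\operatorname{tr}g_0^j=\sigma_j\,\epsilon(v,g)^j.$$
Using two consecutive values of $j$, we see that $\epsilon(v,g)$ is a regular function on $M$ for every global symmetry. These functions form an ideal with no common zero. So there is a global symmetry with $\epsilon=1$. Let $\xi$ be the induced derivation of $\mathcal O_f$.

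For large $m$, the operator $\prod_{i=1}^m(\xi-i)$ is nilpotent on every fibre of the finite module $\mathfrak m/\mathfrak m^2$. Hence it is nilpotent on this module. The generalized eigenspaces of $\xi$ thus define a multiplicative grading $\mathcal O_f=\prod_{i\ge0}\mathcal O_i$, with $\mathcal O_0=\mathcal O(M)$. The $\mathcal O_i$ are finite modules. They are projective, because $\mathcal O_f$ is flat.

Choose a graded projective module $A'^\vee$ of generators, equal to $\mathfrak m/\mathfrak m^2$ if the corank is constant. The kernel $I$ of $\operatorname{Sym}A'^\vee\to\bigoplus\mathcal O_i$ commutes with base change. The fibres are complete intersections, so $I/\mathfrak mI$ has constant rank and is projective. A graded lift of it to $I$ is the required family.

Finally, two gradings give two derivations $\xi_0,\xi_1$ with $\epsilon=1$. Apply the construction to $(1-s)\xi_0+s\xi_1$ over $M\times\mathbb A^1$. ∎

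*Proof of Proposition 5.1(3).* For a graded family $f$ and a line bundle $L$, let $f\otimes L$ be the induced family
$$\bigoplus_i A_i\otimes L^i\to\bigoplus_i B_i\otimes L^i.$$
Let $\alpha\in A^*(S)$. Taking $L$ universal, we get
$$\alpha(f\otimes L)=\sum_j\alpha_j(f)\,c_1(L)^j.$$
By Lemmas A.1 and A.2, $\alpha_j(f)$ depends only on the ungraded algebra. So it defines an element $\alpha_j\in A^*(S)$.

The map $\alpha\mapsto\sum\alpha_jz^j$ is the shift. It is an action of the additive group, and hence equals $\exp(z\partial)$ for a derivation $\partial$ of degree $-1$.

Choose $j\ge1$ with $\sigma_j\ne0$. Since $\partial^j\operatorname{ch}_j(A-B)=\sigma_j$, the class
$$\theta=\sigma_j^{-1}\,\partial^{j-1}\operatorname{ch}_j(A-B)$$
satisfies $\partial\theta=1$. Taylor's formula gives $A^*(S)=R[\theta]$ with $R=\ker\partial$. Any other class of degree one with $\partial\theta=1$ serves equally well.

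By Lemmas A.1 and A.2, a class is determined by its values on graded families. These are pulled back from the Borel constructions of the spaces $S\cap E_{w'}$. This proves the vanishing criterion. ∎
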